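\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\usepackage[margin=2cm,nohead]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def \la {{\rm la}}
\def \Z {{\mathbb Z}}
\def \proof {\noindent{\bf Proof}\quad}
\newcommand{\qed}{\hfill$\Box$\vspace{0.2cm}}

\title{\bf The Habib--P\'eroche conjecture and the linear $k$-arboricity of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the conjecture of Habib and P\'eroche on decomposing a graph into forests of paths of length at most $k$ is false for every $k \geq 2$, even for dense, highly connected regular graphs. We then prove that the conjecture is true for the complete graph of order $n$ whenever $k \geq \sqrt{3n}+1$, and that for all $n$ and $k$ the linear $k$-arboricity of this graph exceeds the conjectured value by at most $5$.
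\end{abstract}

\section{Introduction}

A \emph{linear $k$-forest} is a graph each of whose components is a path with at most $k$ edges. The \emph{linear $k$-arboricity} $\la_k(G)$ of a graph $G$ is the least number of linear $k$-forests into which the edges of $G$ can be partitioned. In 1982 Habib and P\'eroche \cite{HaPe} conjectured that if $k \geq 2$ and $G$ has order $n$ and maximum degree $\Delta$, then
\begin{equation}\label{HP}
\la_k(G) \leq \left\lceil \frac{\Delta n+\epsilon}{2\lfloor kn/(k+1) \rfloor} \right\rceil,
\end{equation}
where $\epsilon=0$ if $\Delta=n-1$ and $\epsilon=1$ otherwise. When $k \geq n-1$ this is essentially the linear arboricity conjecture of Akiyama, Exoo and Harary \cite{AkExHa}, on which there has been much recent progress (see \cite{ChEtAl}, and see \cite{LAC} for a proof announced for large $\Delta$). Less is known when the paths are required to be short. Thomassen \cite{Th} has shown that every cubic graph has linear $5$-arboricity $2$. Alon, Teague and Wormald \cite{AlTeWo} have given upper bounds for regular graphs, with error terms that grow with the degree.

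Our first result disproves the conjecture.

\begin{theorem}\label{CounterTheorem}
Let $k \geq 2$ and $m$ be positive integers such that $m \equiv k+1 \pmod{2k}$, and let $n=(k+1)m+1$. Then there is a $(2m-2)$-connected $(n-1)$-regular graph of order $2n$ for which {\rm(\ref{HP})} fails.
\end{theorem}

The construction is elementary. It exploits the fact that the rounding in (\ref{HP}) can be less favourable in a subgraph than in the whole graph, and so it has no bearing on the conjecture for complete graphs, to which the rest of the paper is devoted. A linear $k$-forest of order $n$ has at most $\lfloor kn/(k+1) \rfloor$ edges. Hence, for $n \geq 2$, we have $\la_k(K_n) \geq f(n,k)$, where
$$f(n,k)=\left\lceil \frac{n(n-1)}{2\lfloor kn/(k+1) \rfloor} \right\rceil,$$
and the conjecture asserts that equality holds.

Equality is classical for $k=1$. It was established for $k=2$ through work of Bermond et al. \cite{BeEtAl}, Chen, Fu and Huang \cite{ChFuHu}, and Yen and Fu \cite{YeFu}, and for $k=3$ by Fu, Huang and Yen \cite{FuHuYe}. Bermond, Heinrich and Yu \cite{BeHeYu} have constructed resolvable path designs, which give equality when $k+1$ divides $n$ and $2k$ divides $(k+1)(n-1)$. The result closest to ours is that of Chen and Huang \cite{ChHu}, who proved equality when $k$ is at least half of $n$. We replace this linear threshold with one of order $\sqrt{n}$, and we determine all the remaining values to within an absolute constant.

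\begin{theorem}\label{ExactTheorem}
If $n \geq 2$ and $k$ are integers such that $k \geq 3\lceil \frac{n}{k+1} \rceil$, then $\la_k(K_n)=f(n,k)$. In particular, this holds whenever $k \geq \sqrt{3n}+1$.
\end{theorem}

\begin{theorem}\label{ConstantTheorem}
For all integers $n \geq 2$ and $k \geq 1$, we have $f(n,k) \leq \la_k(K_n) \leq f(n,k)+5$.
\end{theorem}

Note that these theorems fall short of a complete solution for complete graphs. We expect that $\la_k(K_n)=f(n,k)$ always holds, but we have not been able to remove the constant from Theorem \ref{ConstantTheorem}.

\section{Preliminary Results}\label{PrelimSection}

In this section we fix our notation and prove Lemmas \ref{LowerBounds}, \ref{CutPaths} and \ref{Labels}. They will be used in Sections \ref{FewSection} and \ref{ManySection}.

A \emph{decomposition} of a graph is a collection of subgraphs that together contain each of its edges exactly once. The \emph{order} of a path is its number of vertices, and $[x_1,x_2,\ldots,x_s]$ denotes the path that visits $x_1,x_2,\ldots,x_s$ in turn. Throughout the paper we write $p=k+1$, so that a linear $k$-forest is a disjoint union of paths of order at most $p$. Since a subgraph of a linear $k$-forest is a linear $k$-forest, $\la_k(K_n)$ is non-decreasing in $n$.

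\begin{lemma}\label{LowerBounds}
Let $n \geq 2$ and let $c=\lceil n/p \rceil$. Then $f(n,k) \geq \frac{p(n-1)}{2k}$. Furthermore, $f(n,k)=\lceil \frac{n}{2} \rceil$ if $c=1$, and $f(n,k) \geq \lceil \frac{n+c}{2} \rceil$ if $c \geq 2$.
\end{lemma}

\proof The first inequality holds because $\lfloor kn/p \rfloor \leq kn/p$. For the rest, note that $\lfloor kn/p \rfloor=n-c$ and that
$$\frac{n(n-1)}{2(n-c)}=\frac{n+c-1}{2}+\frac{c(c-1)}{2(n-c)}.$$
If $c \geq 2$, then the last term is positive and so $2f(n,k) \geq n+c$. \qed

We identify $\Z_N$ with $\{0,1,\ldots,N-1\}$. A set $B \subseteq \{1,2,\ldots,N-1\}$ is \emph{symmetric} if $N-b \in B$ for each $b \in B$. For a symmetric set $B$, let $\langle B \rangle_N$ be the graph on $\Z_N$ in which $x$ is adjacent to $x+b$ for each $b \in B$. For $D \subseteq \{1,2,\ldots,N-1\}$, let $D^{\pm}=D \cup \{N-d:d \in D\}$. If $H$ is a subgraph of $G$, then $G-H$ is obtained from $G$ by deleting the edges of $H$.

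Our constructions are all based on that of Walecki (see \cite{Al}). For even $N$ and $i \in \Z_N$, let $Z_i$ be the Hamilton path
$$[i,\ i+1,\ i-1,\ i+2,\ i-2,\ \ldots,\ i+\tfrac{N}{2}]$$
on $\Z_N$. Its edges are the pairs of distinct vertices with sum $2i$ or $2i+1$, and so $Z_0,Z_1,\ldots,Z_{N/2-1}$ form a decomposition of $K_N$. The ends of the $j$th edge of $Z_i$ differ by $\pm j$, and $Z_i$ traversed backwards is $Z_{i+N/2}$.

\begin{lemma}\label{CutPaths}
Let $N$ be even, and let $B$ be a symmetric set with elements $b_1<b_2<\cdots<b_r$, where $r \geq 1$. Suppose that $b_1 \leq p$ and that $b_{j+1}-b_j \leq p$ for $1 \leq j<r$. Then
\begin{itemize}
\item[(i)] $K_N-\langle B \rangle_N$ has a decomposition into $N/2$ linear $k$-forests; and
\item[(ii)] if $2b_1+1 \leq p$, then $K_{N+1}-\langle B \rangle_N$ has a decomposition into $N/2$ linear $k$-forests.
\end{itemize}
\end{lemma}

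\proof The $j$th edge of $Z_i$ is in $\langle B \rangle_N$ exactly when $j \in B$. Deleting these edges from $Z_i$ leaves paths of orders $b_1,b_2-b_1,\ldots,b_r-b_{r-1},b_1$, and (i) follows. For (ii), also join a new vertex to the two ends $i$ and $i+N/2$ of $Z_i$, for each $i \in \{0,1,\ldots,N/2-1\}$. This uses each edge at the new vertex once, and it merges the first and last paths into a path of order $2b_1+1$. \qed

It will remain to decompose the deleted graph $\langle B \rangle_N$. When the elements of $B$ are well spaced, we do this by applying Walecki's construction a second time, now to arcs of $\Z_N$. Given an even positive integer $Q$, define the \emph{$Q$-label} of $x \in \Z_N$ to be $\psi(x)=\lfloor Qx/N \rfloor$, regarded as an element of $\Z_Q$. The vertices with a given $Q$-label are consecutive integers, and any two of them differ by less than $N/Q$.

\begin{lemma}\label{Labels}
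Let $Q$ be even, and let $H$ be a graph on $\Z_N$ in which no vertex has two neighbours with the same $Q$-label.
\begin{itemize}
\item[(i)] If no edge of $H$ joins two vertices with the same $Q$-label, then $H$ has a decomposition into $Q/2$ forests whose components are paths of order at most $Q$.
\item[(ii)] If $H=\langle B \rangle_N$ and $|B|<Q$, then $H$ has a decomposition into $Q/2$ forests whose components are paths of order at most $3Q-2$.
\end{itemize}
\end{lemma}

\proof For $i \in \Z_Q$, let $H_i$ consist of the edges $xy$ of $H$ for which $\psi(x)+\psi(y) \in \{2i,2i+1\}$ in $\Z_Q$. Then $H_{i+Q/2}=H_i$, and $H_0,H_1,\ldots,H_{Q/2-1}$ form a decomposition of $H$.

Fix $i$. Let $v_1,v_2,\ldots,v_Q$ be the sequence $i,i+1,i-1,\ldots,i+Q/2$ in $\Z_Q$, and put $v_0=v_1$ and $v_{Q+1}=v_Q$. In $H_i$, a neighbour of a vertex with label $v_j$ has label $v_{j-1}$ or $v_{j+1}$, and there is at most one neighbour of each kind. So $H_i$ has maximum degree at most $2$. Call a walk in $H_i$ \emph{proper} if it never traverses an edge twice in succession. The labels along a proper walk are consecutive terms of the periodic sequence
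\begin{equation}\label{Runs}
\ldots,\ v_1,v_2,\ldots,v_Q,\ v_Q,\ldots,v_2,v_1,\ v_1,v_2,\ldots,v_Q,\ \ldots.
\end{equation}
A cycle would give arbitrarily long proper walks. Thus it suffices to show that every proper walk has at most $Q$ terms in (i), and at most $3Q-2$ terms in (ii).

{\bf (i)} Consecutive vertices of a walk have distinct labels, so the bound is immediate from (\ref{Runs}).

{\bf (ii)} Any $3Q-1$ consecutive terms of (\ref{Runs}) include either $v_Q,\ldots,v_1,v_1,\ldots,v_Q$ or $v_1,\ldots,v_Q,v_Q,\ldots,v_1$. Replacing $i$ with $i+Q/2$ reverses the sequence $v_1,\ldots,v_Q$, so we need only rule out the first possibility. Suppose then that $y_Q,\ldots,y_1,x_1,\ldots,x_Q$ is a walk in $H_i$ with $\psi(x_j)=\psi(y_j)=v_j$ for each $j$.

Represent the elements of $\Z_N$ by the $N$ consecutive integers $x$ that satisfy $i-Q/2<\lfloor Qx/N \rfloor \leq i+Q/2$. By symmetry we may assume that $x_1<y_1$. Then
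$$\cdots<x_5<x_3<x_1<y_1<x_2<x_4<\cdots.$$
Hence the $Q$ integers $y_1-x_1,\ |x_2-x_1|,\ |x_3-x_2|,\ \ldots,\ |x_Q-x_{Q-1}|$ are strictly increasing. Each of them is in $B$, which contradicts $|B|<Q$. \qed

\section{Counterexamples}

This section contains the proof of Theorem \ref{CounterTheorem}.

\vspace{0.2cm}
\noindent{\bf Proof of Theorem \ref{CounterTheorem}.} Let $t=(p^2m+p-2)/(2k)$. This is an integer, because $m \equiv p \pmod{2k}$, $p^3+p-2=k(p^2+p+2)$, and $p^2+p+2$ is even. Since $n=pm+1$, we have
$$\binom{n}{2}=\frac{m(p^2m+p)}{2}=kmt+m.$$

Let $H$ be obtained from $K_n$ by deleting a matching of $m-1$ edges. Form $G$ from two disjoint copies of $H$ by joining each of the $2m-2$ vertices of degree $n-2$ in the first copy to its counterpart in the second. Then $G$ is $(n-1)$-regular and has order $2n$. If fewer than $2m-2$ vertices are deleted from $G$, then what remains of each copy of $H$ is connected and some edge between the copies survives. So $G$ is $(2m-2)$-connected.

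A linear $k$-forest in $H$ has at most $\lfloor kn/p \rfloor=km$ edges, while $H$ has $kmt+1$ edges. Thus $\la_k(G) \geq t+1$.

On the other hand $\lfloor 2kn/p \rfloor=2km+1$, so the right side of (\ref{HP}) for $G$ is
$$\left\lceil \frac{4kmt+4m+1}{4km+2} \right\rceil.$$
This is at most $t$ provided that $4m+1 \leq 2t$. That inequality is equivalent to $(k-1)^2m \geq 1$, which holds since $k \geq 2$. \qed

\noindent{\bf Remark.} For $k=2$ and $m=3$ we obtain a $4$-connected $9$-regular graph of order $20$. Its linear $2$-arboricity is at least $8$, whereas the bound in (\ref{HP}) is $7$.

\section{Forests with Few Components}\label{FewSection}

In this section we prove Theorem \ref{ExactTheorem}. We also prove Lemma \ref{MiddleRange}, which is the first step towards Theorem \ref{ConstantTheorem}.

\vspace{0.2cm}
\noindent{\bf Proof of Theorem \ref{ExactTheorem}.} Let $c=\lceil n/p \rceil$. If $k \geq \sqrt{3n}+1$, then $(k+1)(k-2) \geq 3n$ and so $c \leq \lceil (k-2)/3 \rceil \leq k/3$. Thus the second statement follows from the first.

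If $c=1$, then the restriction to $n$ vertices of Walecki's decomposition of $K_{2\lceil n/2 \rceil}$ consists of $\lceil n/2 \rceil=f(n,k)$ linear $k$-forests. So we may assume that $c \geq 2$. By Lemma \ref{LowerBounds}, it suffices to show that $\la_k(K_n) \leq \lceil \frac{n+c}{2} \rceil$.

Let $Q=2\lceil c/2 \rceil$ and $d=Q/2-1$. Note that $p \geq 3c+1 \geq 3Q-2$. In each of two cases we will choose an even integer $N$ and a symmetric set $B$ of size $Q-1$, with least element $b_1$, such that
\begin{equation}\label{Spacing}
\mbox{$2b_1 \geq N/Q$, and consecutive elements of $B$ differ by at least $N/Q$.}
\end{equation}
This ensures that no two neighbours of a vertex of $\langle B \rangle_N$ have the same $Q$-label. By Lemma \ref{Labels} (ii), $\langle B \rangle_N$ then has a decomposition into $Q/2$ linear $k$-forests.

{\bf Case 1.} Suppose that at least one of $n$ and $c$ is even. Let $N=2\lceil n/2 \rceil$, so that $N \leq pQ$ and $(N+Q)/2=\lceil \frac{n+c}{2} \rceil$. Let $h=\lceil N/Q \rceil$, and note that $h \leq p$. Take
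$$B=\{N/2+jh:-d \leq j \leq d\}.$$
Then $2b_1=N-(Q-2)h$, and so $b_1 \leq h$. Also $N>(c-1)p \geq (c-1)(c+1) \geq Q(Q-2)$, and hence
$$2b_1 \geq N-(Q-2)(N/Q+1)=2N/Q-(Q-2) \geq N/Q.$$
Thus (\ref{Spacing}) holds. By Lemma \ref{CutPaths} (i), the rest of $K_N$ has a decomposition into $N/2$ linear $k$-forests, and so $\la_k(K_n) \leq \la_k(K_N) \leq (N+Q)/2$.

{\bf Case 2.} Suppose that $n$ and $c$ are both odd. Then $Q=c+1$ and $c=2d+1$. Let $N=n-1$ and $h=\lceil N/Q \rceil$. We claim that there are integers $b_1,g_1,\ldots,g_d$ with sum $N/2$ such that $h \leq 2b_1 \leq p-1$ and $h \leq g_j \leq p$ for each $j$.

Since $p \geq 2(c+1)$, we have $N/Q<pc/(c+1) \leq p-2$. So $h \leq p-2$, and each of the permitted ranges contains an integer. The largest attainable sum is
$$\lfloor (p-1)/2 \rfloor+dp=\lfloor (cp-1)/2 \rfloor \geq N/2.$$
The smallest attainable sum is at most $(ch+1)/2$. Now $N \geq (c-1)p \geq (c-1)(3c+1) \geq c^2+c+1$, and therefore
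$$ch+1 \leq \frac{c(N+c)}{c+1}+1 \leq N.$$
Every integer between the smallest and largest sums is attainable, so the claim follows.

Take $B=\{b_1+g_1+\cdots+g_j:0 \leq j \leq d\}^{\pm}$. This set has size $2d+1=Q-1$ and satisfies (\ref{Spacing}). By Lemma \ref{CutPaths} (ii), the rest of $K_n$ has a decomposition into $N/2$ linear $k$-forests, and so $\la_k(K_n) \leq (N+Q)/2=(n+c)/2$. \qed

\begin{lemma}\label{MiddleRange}
If $2 \leq \lceil n/p \rceil \leq k$, then $\la_k(K_n) \leq f(n,k)+2$.
\end{lemma}

\proof Let $c=\lceil n/p \rceil$, $N=2\lceil n/2 \rceil$ and $Q=2\lceil c/2 \rceil$. Then $Q \leq p$ and $N/Q \leq p$. Let $B$ be the set of elements of $\{1,2,\ldots,N-1\}$ that are congruent to $N/2$ modulo $p$, and let $b_1$ be the least of them. By Lemma \ref{CutPaths} (i), $K_N-\langle B \rangle_N$ has a decomposition into $N/2$ linear $k$-forests.

Let $F$ consist of the edges of $\langle B \rangle_N$ whose ends have the same $Q$-label. Vertices with the same label differ by less than $p$, so the ends of each edge of $F$ differ by exactly $b_1$. As at most $p$ vertices share any label, $F$ is a linear $k$-forest.

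Suppose that a vertex $x$ has two neighbours $y>y'$ in $\langle B \rangle_N$ with the same label. Then $0<y-y'<p$, and $y-y'$ is congruent modulo $N$ to a difference of two elements of $B$. The only possibility is that these elements are $b_1$ and $N-b_1$, and that $y-y'=2b_1$. Then $x$ is midway between $y'$ and $y$, and so $xy$ and $xy'$ are both in $F$.

Hence Lemma \ref{Labels} (i) applies to $\langle B \rangle_N-F$, and gives a decomposition into $Q/2$ linear $k$-forests. Using Lemma \ref{LowerBounds}, we conclude that
$$\la_k(K_n) \leq \lceil n/2 \rceil+\lceil c/2 \rceil+1 \leq \lceil (n+c)/2 \rceil+2 \leq f(n,k)+2.$$
\qed

\section{Forests with Many Components}\label{ManySection}

In this section we complete the proof of Theorem \ref{ConstantTheorem}. The main step is Lemma \ref{AddVertices}, in which we cut the paths $Z_i$ for an order $N$ divisible by $2p$ and thread further vertices through their ends. The edges that this releases are decomposed using the next two lemmas. The first builds path factors by stringing together perfect matchings, a device familiar from resolvable path designs (see \cite{BeHeYu}).

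\begin{lemma}\label{Layers}
Let $N$ be a multiple of $p$, and let $D$ be a set of $u$ positive integers, each less than $N/2$ and congruent to $-1$ modulo $p$. Then $\langle D^{\pm} \rangle_N$ has a decomposition into $\lceil up/k \rceil$ linear $k$-forests.
\end{lemma}

\proof For $r \in \Z_p$, let $X_r$ be the set of vertices congruent to $r$ modulo $p$. For $\delta \in D$, the edges $\{x,x-\delta\}$ with $x \in X_r$ form a perfect matching $M(\delta,r)$ between $X_r$ and $X_{r+1}$. These $up$ matchings form a decomposition of $\langle D^{\pm} \rangle_N$.

List $M(\delta,0),M(\delta,1),\ldots,M(\delta,p-1)$ for each $\delta \in D$ in turn. Any $j \leq k$ consecutive matchings in this list link $j+1$ distinct sets $X_r,X_{r+1},\ldots,X_{r+j}$ in order, so their union is a linear $k$-forest. Cutting the list into blocks of $k$ matchings, the last possibly shorter, gives the result. \qed

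\begin{lemma}\label{CyclePower}
If $b \geq 2$ and $N \geq b(b+1)$, then $\langle \{1,2,\ldots,b\}^{\pm} \rangle_N$ has a decomposition into $b+1$ linear $(b+1)$-forests.
\end{lemma}

\proof The graph in question is the $b$th power of an $N$-cycle. Write $N=s(b+1)+r$ with $0 \leq r \leq b$, and note that $s \geq b \geq r$. Let $N_0=s(b+1)$, and let $P$ be the path $[0,b,1,b-1,\ldots]$ on $\{0,1,\ldots,b\}$. The edges of $P$ have differences $b,b-1,\ldots,1$, so the translates $P+x$ with $x \in \Z_{N_0}$ form a decomposition of the $b$th power of the $N_0$-cycle. Give $P+x$ the colour $x$ modulo $b+1$. Then paths of the same colour are vertex-disjoint.

For each $j \in \{0,1,\ldots,r-1\}$, insert a new vertex $w_j$ into the cycle between $j(b+1)-1$ and $j(b+1)$. The vertex set of each path $P+x$ straddles at most one of these points of insertion. Thus the only edges of the $b$th power that are lost are, for each $j$, the $b$ edges $\{x,x+b\}$ with $j(b+1)-b \leq x \leq j(b+1)-1$. The edges gained are precisely those joining $w_j$ to the $2b$ ends of these lost edges.

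Replace each such edge $\{x,x+b\}$, which lies in $P+x$, with the path $[x,w_j,x+b]$. The $b$ edges subdivided by $w_j$ have distinct colours, and no path is subdivided twice. So each colour class is now a linear $(b+1)$-forest. \qed

In the next proof the new vertices are placed by colouring the edges of a bipartite graph, in the spirit of Hilton's method of amalgamation \cite{Hi}. The only result we need for this is K\"onig's theorem \cite{Ko} that every $a$-regular bipartite graph has a proper edge colouring with $a$ colours.

\begin{lemma}\label{AddVertices}
Let $k \geq 2$ and let $N$ be a positive multiple of $2p$. Then
\begin{itemize}
\item[(i)] $\la_k(K_N) \leq \lceil \frac{pN}{2k} \rceil$; and
\item[(ii)] if $N \geq k(k-1)$ and $a$ is even with $2 \leq a \leq k-2$, then $\la_k(K_{N+2a}) \leq \lceil \frac{pN}{2k} \rceil+a+2$.
\end{itemize}
\end{lemma}

\proof Let $N=2pu$ and $D=\{p-1,2p-1,\ldots,up-1\}$. By Lemma \ref{Layers}, $\langle D^{\pm} \rangle_N$ has a decomposition into $\lceil up/k \rceil$ linear $k$-forests. Note that $N/2+\lceil up/k \rceil=\lceil \frac{pN}{2k} \rceil$.

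{\bf (i)} The least element of $D^{\pm}$ is $p-1$, and consecutive elements differ by $p$ or by $2$. So the result follows from Lemma \ref{CutPaths} (i).

{\bf (ii)} Let the vertex set of $K_{N+2a}$ be $\Z_N \cup W_0 \cup W_1$, where $|W_0|=|W_1|=a$. Let $b=a+1$ and $E=\{1,2,\ldots,b\}$. Since $b \leq k-1$, the sets $D$ and $E$ are disjoint. Also, by Lemma \ref{CyclePower}, $\langle E^{\pm} \rangle_N$ has a decomposition into $a+2$ linear $k$-forests.

The complete graph on $W_0 \cup W_1$ has a decomposition into $a+1$ linear $k$-forests. To see this, cut each path of Walecki's decomposition at its middle edge, and note that the middle edges form a matching. We unite these forests, one to one, with $a+1$ of the forests of $\langle E^{\pm} \rangle_N$, from which they are vertex-disjoint. It remains to decompose the edges of $K_N-\langle (D \cup E)^{\pm} \rangle_N$, together with all the edges between $\Z_N$ and $W_0 \cup W_1$, into $N/2$ linear $k$-forests.

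Let $\eta \in \{0,1\}$ have the same parity as $a/2$, and let
$$S=\{-\tfrac{a}{2},-\tfrac{a}{2}+1,\ldots,\tfrac{a}{2}\} \setminus \{-\eta\}.$$
Then $S$ has $a/2$ even elements and $a/2$ odd elements. For $0 \leq i<N/2$, let $T_i$ be the subset $(i+S) \cup (i+N/2+S)$ of $\Z_N$. Each $T_i$ contains $a$ vertices of each parity, and each vertex of $\Z_N$ lies in exactly $a$ of the sets $T_i$.

Thus, for each $e \in \{0,1\}$, the incidences between the sets $T_i$ and the vertices of parity $e$ form an $a$-regular bipartite graph. Properly colour its edges with the elements of $W_e$, and let $w(i,x)$ be the colour of the incidence between $T_i$ and $x$.

For $0 \leq i<N/2$, form $F_i$ from $Z_i$ by deleting the edges in $\langle (D \cup E)^{\pm} \rangle_N$ and then adding the path $[x,w(i,x),x+1]$ for each $x \in T_i$. A vertex $w \in W_e$ is equal to $w(i,x)$ for exactly one $i$ for each $x$ of parity $e$, and the pairs $\{x,x+1\}$ with $x$ of parity $e$ partition $\Z_N$. Hence each edge at $w$ that meets $\Z_N$ is used exactly once, and the graphs $F_i$ form a decomposition of the remaining edges.

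Finally, we check that $F_i$ is a linear $k$-forest. The vertices $w(i,x)$ with $x \in T_i$ are distinct. Deleting the edges in $\langle D^{\pm} \rangle_N$ cuts $Z_i$ into paths of order at most $p$, and only the first and last of these, each of order $p-1$, undergo any further change. By symmetry we need only consider the first.

Its first $b+1=a+2$ vertices are the elements of $\{i-\frac{a}{2},\ldots,i+\frac{a}{2}+1\}$, and the last of them to be visited is $i+\frac{a}{2}+1$. The $b$ edges among these vertices are deleted. Each two consecutive integers in this set, other than $i-\eta$ and $i-\eta+1$, are then joined through a new vertex. The result is two paths with $p-1+a$ vertices in all. One runs from $i-\frac{a}{2}$ to $i-\eta$ and has order $a+1-2\eta \leq p$. The other therefore has order $p-2+2\eta \leq p$. \qed

\noindent{\bf Proof of Theorem \ref{ConstantTheorem}.} The lower bound was noted in the introduction. For $k=1$ the result follows from the well-known value of the chromatic index of $K_n$, so assume that $k \geq 2$. If $n \leq p$, then Walecki's decomposition gives $\la_k(K_n)=f(n,k)$, as in the proof of Theorem \ref{ExactTheorem}. So by Lemma \ref{MiddleRange} we may assume that $n>k(k+1)$.

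Let $n'$ be the least integer such that $n' \geq n$ and $n'=N+2a$, where $N$ is a multiple of $2p$ and $a$ is even with $0 \leq a \leq k-2$. Then $N \geq n-2(k-2)>k(k-1)$, and $\la_k(K_n) \leq \la_k(K_{n'})$. We consider two cases according to the value of $a$.

{\bf Case 1.} Suppose that $a \geq 2$. The minimality of $n'$ gives $n \geq N+2a-3$. By Lemma \ref{LowerBounds},
$$f(n,k) \geq \frac{p(N+2a-4)}{2k} \geq \frac{pN}{2k}+a-2.$$
So $\la_k(K_n) \leq f(n,k)+4$ by Lemma \ref{AddVertices} (ii).

{\bf Case 2.} Suppose that $a=0$. By Lemma \ref{AddVertices} (i), it suffices to show that $f(n,k) \geq \frac{pN}{2k}-5$. The minimality of $n'$ gives $n \geq N-5$ if $k$ is even, and $n \geq N-7$ if $k$ is odd. By Lemma \ref{LowerBounds}, $\frac{pN}{2k}-f(n,k)$ is at most
\begin{itemize}
\item $3p/k \leq 5$, if $k$ is even;
\item $4p/k \leq 5$, if $k$ is odd and $k \geq 5$; and
\item $14/3$, if $k=3$ and $n \geq N-6$.
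\end{itemize}
The only other possibility is that $k=3$ and $n=N-7$. Then $n \equiv 1 \pmod 4$, so $\lfloor 3n/4 \rfloor=3(n-1)/4$, and hence $f(n,3) \geq \frac{2n}{3}=\frac{2N}{3}-\frac{14}{3}$. \qed

\end{document}
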